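\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Alt}{\operatorname{A}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The Hermite--Joubert problem in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hermite--Joubert problem asks whether every separable field extension of degree $n$ has a generator whose minimal polynomial has no terms of degree $n-1$ and $n-3$. Z.~Reichstein showed that in characteristic $2$ the answer is negative for $n = 2 \cdot 3^m$. We show that in characteristic $2$ it is positive for every $n \equiv 0, 5, 7 \pmod 8$ and for $n = 11$. No congruence condition modulo a power of $2$ can do better. We also find all degrees in which Reichstein's obstruction occurs. Together these results settle the problem in characteristic $2$ for all $n \leqslant 13$.
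\end{abstract}

\maketitle
\bigskip

{\bf I. Introduction.}
Let $L/K$ be a separable field extension of degree $n \geqslant 3$. The {\em Hermite--Joubert problem} asks for a generator of $L/K$ with minimal polynomial
\begin{equation} \label{e.HJ}
t^n + c_2 t^{n-2} + c_4 t^{n-4} + c_5 t^{n-5} + \dots + c_n .
\end{equation}
Such a generator exists when $n = 5$, by a theorem of Hermite~\cite{hermite}, and when $n = 6$ and $\Char(K) \neq 2$, by a theorem of Joubert~\cite{joubert}. Modern proofs are due to D.~Coray~\cite{coray2} and H.~Kraft~\cite{kraft}. The restriction on the characteristic in Joubert's theorem cannot be removed.

\begin{thm} \label{thm.reichstein} {\rm (Z.~Reichstein~\cite{re2})}
Let $m \geqslant 1$. In characteristic $2$, the general field extension of degree $n = 2 \cdot 3^m$ has no generator with minimal polynomial of the form~\eqref{e.HJ}.
\end{thm}

Reichstein also asks what happens in other degrees~\cite[Section VIII, Remark (2)]{re2}. There are counterexamples for $n = 3^a$ and for $n = 3^a + 3^b$ with $a > b$; see~\cite{re1, ry}. M.~Brassil and Reichstein~\cite{br} studied the version of the problem in which $K$ may be replaced by an extension of degree prime to $3$. Confirming a conjecture of theirs, K.~D.~Nguyen~\cite{nguyen} showed that in characteristic $0$ there are counterexamples whenever $n$ is a sum of three distinct powers of $3$. As far as we know, no degree $n > 6$ was known to have a positive answer, either in characteristic $0$ or in characteristic $2$.

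In this note we extend Theorem~\ref{thm.reichstein} to its natural range, and we prove a converse for three of the eight residue classes modulo $8$. In particular, Hermite's theorem holds in characteristic $2$ for infinitely many degrees. Some of these, such as $13$ and $39$, are degrees in which it fails in characteristic $0$.

\medskip
{\bf II. Notational conventions.}
From now on all fields have characteristic $2$, and $n \geqslant 3$. Let $L$ be an \'etale $K$-algebra of degree $n$. We identify $L \otimes_K \overline{K}$ with $\overline{K}^{\,n}$, and write $y_1, \dots, y_n$ for the coordinates of an element $y$. The $i$th elementary symmetric function of $y_1, \dots, y_n$ is denoted by $\sigma_i(y)$, and $\Tr := \sigma_1$. An element $y \in L$ is a generator if and only if its coordinates are distinct. We will use the identities
\begin{equation} \label{e.identities}
\begin{gathered}
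\Tr(y^2) = \Tr(y)^2, \qquad \sigma_2(y^2) = \sigma_2(y)^2, \\
\Tr(y^3) = \sigma_1(y)^3 + \sigma_1(y) \sigma_2(y) + \sigma_3(y), \\
\sigma_2(y + z) = \sigma_2(y) + \sigma_2(z) + \Tr(y) \Tr(z) + \Tr(yz).
\end{gathered}
\end{equation}
Condition~\eqref{e.HJ} says that $\sigma_1(y) = \sigma_3(y) = 0$. By~\eqref{e.identities} this is the same as $\Tr(y) = \Tr(y^2) = \Tr(y^3) = 0$. We call $n$ {\em admissible} if every separable field extension of degree $n$ in characteristic $2$ has a generator with this property.

As in~\cite{re2}, the general extension $L_n/K_n$ over a field $F$ is defined by $K_n := F(x_1, \dots, x_n)^{\Sym_n}$ and $L_n := K_n(x_1)$, where $x_1, \dots, x_n$ are independent variables.

\medskip
{\bf III. Main results.}

\begin{thm} \label{thm.main1}
Let $L/K$ be a separable field extension of degree $n$, where $\Char(K) = 2$. If $n \equiv 0, 5$ or $7 \pmod 8$, or if $n = 11$, then $L/K$ has a generator $y$ with $\sigma_1(y) = \sigma_3(y) = 0$.
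\end{thm}

For $n \neq 11$ this will follow from a stronger statement: after solving one quadratic equation, the coefficient $\sigma_2$ can be removed as well.

\begin{thm} \label{thm.main2}
Let $L$ be an \'etale algebra of degree $n \equiv 0, 5$ or $7 \pmod 8$ over a field $K$ of characteristic $2$. Then there are a field extension $K'/K$ of degree at most $2$ and an element $y \in L \otimes_K K'$, not in $K'$, such that $\sigma_1(y) = \sigma_2(y) = \sigma_3(y) = 0$.
\end{thm}

Reichstein derives Theorem~\ref{thm.reichstein} from the fact that statement (b) below holds for $n = 2p^m$; see~\cite[Sections III and VIII]{re2}. Our next result lists all $n$ for which it holds.

\begin{thm} \label{thm.main3}
Let $F$ be a field of characteristic $2$ and $p$ be an odd prime. The following are equivalent.

\smallskip
{\rm (a)} $n = p^a$ or $n = p^a + p^b$ for some integers $a, b \geqslant 0$.

\smallskip
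{\rm (b)} If $K'/K_n$ is a finite extension of degree prime to $p$, then every $y \in L_n \otimes_{K_n} K'$ with $\Tr(y) = \Tr(y^2) = \dots = \Tr(y^p) = 0$ lies in $K'$.
\end{thm}

Theorem~\ref{thm.main3} is an analogue of the criterion in~\cite{br}, which concerns the two equations $\Tr(y) = \Tr(y^p) = 0$. Its proof is the fixed point method of~\cite{ry, re2}, phrased in terms of valuations. The new ideas of this note are in Theorems~\ref{thm.main1} and~\ref{thm.main2}. The role of Theorem~\ref{thm.main3} is to show that they are sharp in the following sense.

\begin{cor} \label{cor.main}
{\rm (a)} Let $k \geqslant 3$. A residue class modulo $2^k$ consists of admissible degrees if it reduces to $0$, $5$ or $7$ modulo $8$. Every other class contains infinitely many degrees that are not admissible.

\smallskip
{\rm (b)} The admissible degrees $n \leqslant 13$ are exactly $5$, $7$, $8$, $11$ and $13$.
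\end{cor}

We do not determine all admissible degrees. What remains open is described in Section IX.

\medskip
{\bf IV. Proof of Theorem~\ref{thm.main1}: the overall strategy.}
Let $L$ be an \'etale $K$-algebra of degree $n \geqslant 5$, and let $L_0 \subset L$ be the kernel of the trace. The bilinear form $b(y, z) := \Tr(yz)$ is non-degenerate on $L$ and alternating on $L_0$. Its radical on $L_0$ is $L_0 \cap K$, which is $0$ for odd $n$ and $K$ for even $n$. Set
\[ V := L_0/(L_0 \cap K), \qquad \dim V = 2m, \qquad m := \lfloor (n-1)/2 \rfloor . \]
Then $b$ induces a non-degenerate alternating form on $V$. Squaring induces an additive map $\phi \colon V \to V$ such that
\[ \phi(\lambda v) = \lambda^2 \phi(v), \qquad b(\phi(v), \phi(w)) = b(v, w)^2 . \]
For a field extension $K'/K$ we use the same letters for the objects attached to $L \otimes_K K'$. Applying $\phi$ to a basis of $V$ squares its Gram determinant, so $\phi$ takes bases to bases.

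Since $\Tr(y^3) = b(y, y^2)$, the cubic form $\Tr(y^3)$ descends from $L_0$ to the cubic form
\[ C(v) := b(v, \phi(v)) \]
on $V$. Let $X \subset \bbP(V)$ be the hypersurface $C = 0$. Thus $X(K) \neq \emptyset$ if and only if some $y \in L \setminus K$ satisfies $\sigma_1(y) = \sigma_3(y) = 0$. The differential of $C$ at $v$ is $b(\, \cdot \,, \phi(v))$, which is non-zero for $v \neq 0$. Hence $X$ is smooth, of dimension $2m - 2 \geqslant 2$.

The first lemma, whose proof follows the treatment of sextics in~\cite[Section VII]{re2}, reduces Theorem~\ref{thm.main1} to finding one point of $X$.

\begin{lem} \label{lem.generator}
Suppose that $L$ is a field, $n \geqslant 5$, $n \neq 6$ and $X(K) \neq \emptyset$. Then $L/K$ has a generator $y$ with $\sigma_1(y) = \sigma_3(y) = 0$.
\end{lem}

\begin{proof}
If $n$ is prime, every $y \in L \setminus K$ is a generator. So assume $n \geqslant 8$.

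Let $K$ be infinite. By a theorem of Koll\'ar~\cite{kollar}, a smooth cubic hypersurface of dimension at least $2$ with a rational point is unirational, over any field. So $X(K)$ is dense in $X_{\overline{K}}$. This variety is irreducible and lies in no hyperplane. Hence some $K$-point avoids all the hyperplanes $y_i = y_j$, and any lift of it to $L_0$ is a generator.

Let $K$ be finite, of order $q$. Choose a non-trivial additive character $\psi$ of $K$. The number of $y \in L$ with $\Tr(y) = \Tr(y^3) = 0$ is
\[ N = q^{-2} \sum_{\alpha, \beta \in K} \; \sum_{y \in L} \psi \bigl( \Tr(\alpha y^3 + \beta y) \bigr) . \]
The inner sum is $q^n$ if $\alpha = \beta = 0$, and is $0$ if $\alpha = 0 \neq \beta$. If $\alpha \neq 0$, its absolute value is at most $2 q^{n/2}$ by Weil's bound~\cite[Theorem 5.38]{ln}. As $n \geqslant 8$, we get $N \geqslant q^{n-2} - 2 q^{n/2} \geqslant 2 q^{n/2}$. The proper subfields of $L$ containing $K$ have at most $\sum_{1 \leqslant d \leqslant n/2} q^d < 2 q^{n/2}$ elements in all, so one of the $N$ solutions is a generator.
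\end{proof}

The second lemma is classical; cf.~\cite{coray1}. We recall the proof, because we need it for inseparable extensions too.

\begin{lem} \label{lem.quadratic}
If $[K' : K] = 2$ and $X(K') \neq \emptyset$, then $X(K) \neq \emptyset$.
\end{lem}

\begin{proof}
Write $K' = K(\theta)$, and let $u + \theta v$ be a non-trivial zero of $C$, with $u, v \in V$. We may assume that $u$ and $v$ are linearly independent and that $C(v) \neq 0$, since otherwise we are done. Then $C(u + tv) \in K[t]$ has degree $3$ and is divisible by the minimal polynomial of $\theta$. So it has a root in $K$.
\end{proof}

By these lemmas, Theorem~\ref{thm.main2} implies Theorem~\ref{thm.main1} for $n \neq 11$. To prove Theorem~\ref{thm.main2} we will find a subspace $W \subset V \otimes_K K'$, totally isotropic for $b$, which contains both $v$ and $\phi(v)$ for some $v \neq 0$. For such a vector $C(v) = 0$. The vector will come from a parity argument: for $n \equiv 0, 5, 7 \pmod 8$, a maximal totally singular subspace for $\sigma_2$ meets its Frobenius image in a subspace of odd dimension. The case $n = 11$ needs a different argument, given in Section VII.

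\medskip
{\bf V. Construction of a Lagrangian subspace.}
In this section and the next, $n$ is odd or divisible by $4$. If $4 \mid n$, then for $y \in L_0$ and $\lambda \in K$ we have $\sigma_2(y + \lambda) = \sigma_2(y) + \binom{n}{2} \lambda^2 = \sigma_2(y)$. So in both cases $\sigma_2$ induces a quadratic form $Q$ on $V$. By~\eqref{e.identities}, its polar form is $b$, and $Q(\phi(v)) = Q(v)^2$.

A subspace $W \subset V \otimes_K K'$ will be called {\em Lagrangian} if $\dim W = m$ and $Q|_W = 0$. Then $b|_{W \times W} = 0$ and $W^{\perp} = W$.

For any subspace $W$, let $W^{\phi}$ be the $K'$-span of $\phi(W)$. The map $\phi$ takes a basis of $W$ to a basis of $W^{\phi}$. Therefore $W \mapsto W^{\phi}$ commutes with extension of scalars, preserves dimensions, and takes Lagrangians to Lagrangians. It also commutes with sums, so
\begin{equation} \label{e.dim}
\dim (W_1^{\phi} \cap W_2^{\phi}) = \dim (W_1 \cap W_2) .
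\end{equation}

The form $\sigma_2$ is the second trace form, whose structure was studied by A.-M.~Berg\'e and J.~Martinet~\cite{bm}. We need only the following fact about it.

\begin{lem} \label{lem.lagrangian}
There is an extension $K'/K$ of degree at most $2$ such that $V \otimes_K K'$ contains a Lagrangian.
\end{lem}

\begin{proof}
Since $b$ is alternating, it vanishes on some subspace $U \subset V$ of dimension $m$. Let $u_1, \dots, u_m$ be a basis of $U$. Then
\[ Q \Bigl( \sum_i \lambda_i \phi(u_i) \Bigr) = \sum_i \lambda_i^2 \, Q(u_i)^2 = \Bigl( \sum_i \lambda_i \, Q(u_i) \Bigr)^2 . \]
So $Q$ vanishes on a subspace $U' \subset U^{\phi}$ of dimension $m - 1$. It induces a quadratic form on the plane $U'^{\perp}/U'$, and this form vanishes on a line defined over an extension of degree at most $2$. The preimage of that line is a Lagrangian.
\end{proof}

\medskip
{\bf VI. Conclusion of the proof of Theorem~\ref{thm.main2}.}
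For Lagrangians $W_1$ and $W_2$, put $\delta(W_1, W_2) := m - \dim(W_1 \cap W_2)$. It is classical that the Lagrangians fall into two families, in the sense that
\begin{equation} \label{e.families}
\delta(W_1, W_3) \equiv \delta(W_1, W_2) + \delta(W_2, W_3) \pmod 2 ;
\end{equation}
see~\cite[Chapter III]{chevalley}. Here is a short proof in characteristic $2$. Let $r := \dim (W_1 \cap W_2 \cap W_3)$, and let $s$ be the sum of the dimensions of the three pairwise intersections. The space
\[ T := \{ (w_1, w_2, w_3) \in W_1 \times W_2 \times W_3 \; | \; w_1 + w_2 + w_3 = 0 \} \]
has dimension $3m - (2m - r) = m + r$. The bilinear form $(w, w') \mapsto b(w_1, w_2')$ on $T$ is alternating, because $b(w_1, w_2) = Q(w_3) = 0$. Its radical is defined by the condition
\[ w_1 \in \bigl( W_2 \cap (W_1 + W_3) \bigr)^{\perp} = W_2 + (W_1 \cap W_3) . \]
So the radical is spanned by the triples in $T$ with a zero entry, and has dimension $s - r$. An alternating form has even rank. Hence $s \equiv m \pmod 2$, which is~\eqref{e.families}.

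The next proposition is the heart of the argument. The idea of comparing a subspace with its Frobenius image comes from the theory of Deligne--Lusztig varieties~\cite{dl}. Finite classical groups have been applied to other questions about polynomials in prime characteristic by O.~Edens and Reichstein~\cite{er}.

\begin{prop} \label{prop.parity}
Every Lagrangian $W$ satisfies $\dim (W \cap W^{\phi}) \equiv \lfloor m/2 \rfloor \pmod 2$.
\end{prop}

\begin{proof}
We may assume that $K$ is algebraically closed and $L = K^n$. If $W_0$ is any other Lagrangian, then~\eqref{e.families} and~\eqref{e.dim} give
\[ \delta(W, W^{\phi}) \equiv \delta(W, W_0) + \delta(W_0, W_0^{\phi}) + \delta(W_0^{\phi}, W^{\phi}) \equiv \delta(W_0, W_0^{\phi}) \pmod 2 . \]
So it is enough to treat a single Lagrangian $W_0$.

Let $e_1, \dots, e_n$ be the standard basis of $K^n$. For $1 \leqslant j \leqslant m$, define
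\[ u_j := e_1 + \dots + e_{2j-1} + e_{2j}, \qquad v_j := e_1 + \dots + e_{2j-1} + e_{2j+1} . \]
These are idempotents of trace $0$, so they give elements of $V$ fixed by $\phi$. Counting common non-zero coordinates, we see that $b(u_j, v_j) = 1$ and that the planes $P_j := K u_j + K v_j$ are mutually orthogonal. Thus $V = P_1 \perp \dots \perp P_m$. Moreover $Q(u_j) = Q(v_j) = \binom{2j}{2} = j$ in $K$, and so
\[ Q(\alpha u_j + \beta v_j) = j \alpha^2 + \alpha \beta + j \beta^2 . \]
Choose $\omega \in K$ with $\omega^2 + \omega + 1 = 0$. Set $w_j := u_j$ for even $j$, and $w_j := u_j + \omega v_j$ for odd $j$. Then $Q(w_j) = 0$ for all $j$, so $w_1, \dots, w_m$ span a Lagrangian $W_0$. For even $j$ we have $\phi(w_j) = w_j$. For odd $j$ the vector $\phi(w_j) = u_j + \omega^2 v_j \in P_j$ is not proportional to $w_j$. Hence $W_0 \cap W_0^{\phi}$ is spanned by the $w_j$ with $j$ even, and has dimension $\lfloor m/2 \rfloor$.
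\end{proof}

Now let $n \equiv 0, 5$ or $7 \pmod 8$. Then $m \equiv 2$ or $3 \pmod 4$, so $\lfloor m/2 \rfloor$ is odd. Take $K'$ and a Lagrangian $W \subset V \otimes_K K'$ as in Lemma~\ref{lem.lagrangian}. By Proposition~\ref{prop.parity} there is a non-zero vector $v \in W \cap W^{\phi}$. Both $v$ and $\phi(v)$ lie in the Lagrangian $W^{\phi}$. Therefore
\[ Q(v) = 0 \qquad \text{and} \qquad C(v) = b(v, \phi(v)) = 0 . \]
Any lift $y \in L_0 \otimes_K K'$ of $v$ lies outside $K'$ and satisfies $\sigma_1(y) = \sigma_2(y) = \sigma_3(y) = 0$. This proves Theorem~\ref{thm.main2}, and with it Theorem~\ref{thm.main1} for $n \neq 11$. \qed

\medskip
{\bf VII. Proof of Theorem~\ref{thm.main1} for $n = 11$.}
In the spirit of Coray~\cite{coray1, coray2}, we produce points of small degree on $X$ by intersecting $X$ with a rational curve. In characteristic $2$ the equation of the residual intersection is a polynomial in $t^4$, which cuts the degree by a factor of $4$. The device of sorting exponents modulo $4$ also appears in~\cite{sy}.

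\begin{prop} \label{prop.odd}
Let $L/K$ be a separable field extension of odd degree $n \geqslant 5$. Then either $X(K) \neq \emptyset$, or there is a polynomial $h \in K[t]$ of degree $(n-3)/2$ such that $X(K(\theta)) \neq \emptyset$ for every root $\theta$ of $h$.
\end{prop}

\begin{proof}
Let $x$ be a generator of $L/K$. Replacing $x$ by $x + \Tr(x)$, we may assume that $\Tr(x) = 0$. If $\sigma_3(x) = 0$ then $X(K) \neq \emptyset$, so assume that $\sigma_3(x) \neq 0$. Write the minimal polynomial of $x$ as
\[ f(t) = G_0(t^4) + t \, G_1(t^4) + t^2 G_2(t^4) + t^3 G_3(t^4), \]
and set $h := G_0 G_3 + G_1 G_2$. The monomials $t^n, t^{n-1}, t^{n-2}, t^{n-3}$ belong to the four different summands of $f$, and $2n - 3 \equiv 3 \pmod 4$. So the leading term of $t^3 h(t^4)$ is
\[ \bigl( \sigma_3(x) + \sigma_1(x) \sigma_2(x) \bigr) \, t^{2n-3} = \sigma_3(x) \, t^{2n-3} , \]
and $\deg h = (n-3)/2$.

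Let $\theta$ be a root of $h$, and let $\tau^4 = \theta$. The separable degree of $\tau$ over $K$ is less than $n$, so $f(\tau) \neq 0$. In $L \otimes_K K(\tau)$ we may therefore define
\[ z := (\tau + x)^{-1}, \qquad y := z + \Tr(z) . \]
Note that $y \notin K(\tau)$. Since $n$ is odd, $\Tr(y) = 0$. Expanding the cube and using~\eqref{e.identities}, we obtain
\[ \Tr(y^3) = \Tr(z^3) + \Tr(z)^3 = \sigma_1(z) \sigma_2(z) + \sigma_3(z) . \]
Let $s$ be a variable, and put $g_j := G_j(\theta)$. As $(\tau + s)^4 = \theta + s^4$, we have
\[ f(\tau) \sum_{i \geqslant 0} \sigma_i(z) s^i = f(\tau + s) \equiv \sum_{j=0}^3 g_j (\tau + s)^j \pmod{s^4} . \]
Comparing coefficients gives
\[ f(\tau) \sigma_1(z) = g_1 + \tau^2 g_3, \qquad f(\tau) \sigma_2(z) = g_2 + \tau g_3, \qquad f(\tau) \sigma_3(z) = g_3 . \]
Consequently
\begin{align*}
f(\tau)^2 \Tr(y^3) &= (g_1 + \tau^2 g_3)(g_2 + \tau g_3) + (g_0 + \tau g_1 + \tau^2 g_2 + \tau^3 g_3) g_3 \\
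&= g_1 g_2 + g_0 g_3 = h(\theta) = 0 .
\end{align*}
Thus $X(K(\tau)) \neq \emptyset$. The extension $K(\tau)/K(\theta)$ is a tower of at most two quadratic extensions, so $X(K(\theta)) \neq \emptyset$ by Lemma~\ref{lem.quadratic}.
\end{proof}

We combine this with a recent theorem of V.~Alexeev and S.~Schreieder \cite[Theorem 1.2]{as}, which is used nowhere else in this note: {\em over any field, a non-zero cubic form in four variables that has a non-trivial zero in a finite extension of degree prime to $3$ has a non-trivial zero in the field itself.}

Let $n = 11$. We may assume that we are in the second case of Proposition~\ref{prop.odd}. Then $h$ has degree $4$, so it has a root $\theta$ of degree $1$, $2$ or $4$ over $K$. Let $v$ be a non-trivial zero of $C$ in $V \otimes_K K(\theta)$. Expanding $v$ in a $K$-basis of $K(\theta)$, we see that $v \in U \otimes_K K(\theta)$ for some $4$-dimensional subspace $U \subset V$. Either $C|_U = 0$, or the theorem just quoted applies to $C|_U$. In both cases $X(K) \neq \emptyset$, and Lemma~\ref{lem.generator} completes the proof. \qed

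\medskip
{\bf VIII. Proofs of Theorem~\ref{thm.main3} and Corollary~\ref{cor.main}.}

\smallskip
(b) $\Rightarrow$ (a). Suppose that (a) fails. The expansion of $n$ in base $p$ then writes $n$ as a sum of at least three powers of $p$. Let $k$ be the sum of two of these summands. Then $k$ is even, $0 < k < n$, and $\binom{n}{k}$ is prime to $p$ by Lucas' theorem. The field $K' := F(x_1, \dots, x_n)^{\Sym_k \times \Sym_{n-k}}$ has degree $\binom{n}{k}$ over $K_n$, and $L_n \otimes_{K_n} K'$ is a product of two fields, of degrees $k$ and $n - k$ over $K'$. The idempotent $y = (1, 0)$ is not in $K'$, and $\Tr(y^j) = k = 0$ for all $j \geqslant 1$. So (b) fails.

\smallskip
(a) $\Rightarrow$ (b). Write $n = \sum_{i=1}^r p^{a_i}$, with $r = 1$ or $2$. Let $A_i := (\bbZ/p\bbZ)^{a_i}$ and $A := \prod_i A_i$. Label the $n$ variables as $x_{i, g}$, where $g \in A_i$. We embed $A$ in $\Sym_n$ by letting $A_i$ translate the variables $x_{i,g}$ and fix the others.

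Since $|A|$ is odd, the $\overline{F}$-span of the variables has a basis $\xi_1, \dots, \xi_n$ of eigenvectors for $A$. The action of $A$ extends to the field of iterated Laurent series
\[ \Omega := \overline{F}((\xi_1)) \cdots ((\xi_n)) \supset F(x_1, \dots, x_n) , \]
and it preserves the natural henselian valuation $\nu \colon \Omega^* \to \bbZ^n$. Hence the restriction of $\nu$ to $\Omega^A$ has a unique extension to every algebraic extension of $\Omega^A$. For $\gamma \in \bbZ^n$, let $\chi_{\gamma}$ be the character by which $A$ acts on the monomial $\xi^{\gamma}$. Every character of $A$ arises in this way, and the value group of $\Omega^A$ is $\Gamma := \{ \gamma \; | \; \chi_{\gamma} = 1 \}$.

Let $K'/K_n$ have degree prime to $p$. The $\Omega^A$-algebra $K' \otimes_{K_n} \Omega^A$ has dimension prime to $p$, so it has a residue field $M \supset K'$ whose degree $d$ over $\Omega^A$ is prime to $p$. Then $\Omega' := \Omega \otimes_{\Omega^A} M$ is a Galois field extension of $M$ with group $A$. It is the direct sum of its eigenspaces, and the eigenspace of $\chi_{\gamma}$ is $M \xi^{\gamma}$.

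We claim that {\em eigenvectors belonging to different characters have different valuations.} Suppose that $\nu(\alpha \xi^{\gamma}) = \nu(\alpha' \xi^{\gamma'})$, with $\alpha, \alpha' \in M^*$. Taking the norm of $\alpha'/\alpha$ to $\Omega^A$ shows that $d(\gamma - \gamma') \in \Gamma$. Since $d$ is prime to $p$, it follows that $\chi_{\gamma} = \chi_{\gamma'}$, as claimed.

Now let $y \in L_n \otimes_{K_n} K'$ satisfy $\Tr(y) = \dots = \Tr(y^p) = 0$. The embeddings $x_1 \mapsto x_{i,g}$ of $L_n$ in $\Omega$ give coordinates $y_{i,g} \in \Omega'$ of $y$, which $A$ permutes as it permutes the $x_{i,g}$. Decomposing $y_{i,0}$ into eigenvectors, we get
\[ y_{i,g} = c_i + \sum_{\chi \neq 1} \chi(g) \, c_{i, \chi} . \]
Here $c_i \in M$, the sum is over the non-trivial characters of $A_i$, viewed as characters of $A$, and $c_{i, \chi}$ lies in the eigenspace of $\chi$. Each $|A_i|$ is odd, so $0 = \Tr(y) = \sum_i c_i$. If $r = 1$, then $c_1 = 0$. If $r = 2$, then $c_1 = c_2$ and $\Tr(1) = n = 0$. In either case the elements $z_{i,g} := y_{i,g} - c_1$ satisfy
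\[ z_{i,g} = \sum_{\chi \neq 1} \chi(g) \, c_{i, \chi} \qquad \text{and} \qquad \sum_{i, g} z_{i,g}^p = 0 , \]
the latter by the binomial theorem.

Suppose that $y \notin K'$. Then the $c_{i, \chi}$ are not all zero. They belong to pairwise different characters of $A$, so by the claim exactly one of them, say $c = c_{i, \chi}$, has minimal valuation. Modulo terms of valuation greater than $p \, \nu(c)$, the sum of all the $p$th powers above equals
\[ \sum_{g \in A_i} \chi(g)^p c^p = |A_i| \, c^p = c^p . \]
So that sum is non-zero, a contradiction. This proves Theorem~\ref{thm.main3}. \qed

\smallskip
We turn to Corollary~\ref{cor.main}. By Theorem~\ref{thm.main3}, with $p = 3$ and $K' = K_n$, no degree of the form $3^a$ or $3^a + 3^b$ is admissible. This excludes $3, 4, 6, 9, 10$ and $12$. The other degrees $n \leqslant 13$ are covered by Theorem~\ref{thm.main1}, and (b) follows.

The first assertion in (a) is part of Theorem~\ref{thm.main1}. For the second, recall that $3$ has order $2^{k-2}$ modulo $2^k$. So each class modulo $2^k$ that reduces to $1$ or $3$ modulo $8$ contains infinitely many powers $3^a$. It follows that each class reducing to $2$ or $4$ contains infinitely many integers $3^a + 1$, and that each class reducing to $6$ contains infinitely many integers $3^a + 3$. \qed

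\medskip
{\bf IX. Concluding remarks.}
(1) One would like to know whether $n$ is admissible if and only if it is not of the form $3^a$ or $3^a + 3^b$. We have not been able to decide this. It is open exactly for those $n \geqslant 14$ which are congruent to $1, 2, 3, 4$ or $6$ modulo $8$ and are not of this form; the first are $14$, $17$, $19$ and $20$. For each such $n$, Theorem~\ref{thm.main3} shows that the cubic $X$ attached to $L_n/K_n$ has a point of degree prime to $3$. So if $L_n/K_n$ had no generator with $\sigma_1 = \sigma_3 = 0$, it would give a counterexample to the conjecture of Cassels and Swinnerton-Dyer on cubic hypersurfaces, as formulated in~\cite{coray1}. By Proposition~\ref{prop.odd}, the degrees $17$ and $19$ would follow from that conjecture for points of degree at most $8$.

(2) For $L/K = L_n/K_n$, the element $y$ in Theorem~\ref{thm.main2} is automatically a generator. Indeed, the Galois group over $K'$ contains $\Alt_n$, so it is primitive. Thus, for $n \equiv 0, 5, 7 \pmod 8$, the general polynomial of degree $n$ in characteristic $2$ can be brought to the Bring--Jerrard form
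\[ t^n + c_4 t^{n-4} + \dots + c_n \]
by solving one quadratic equation. The classical reduction requires a cubic equation as well. By Theorem~\ref{thm.main3}, no tower of quadratic extensions suffices when $n = 3^a$ or $n = 3^a + 3^b$.

(3) The proof of Theorem~\ref{thm.main2} works with $\phi^k$ in place of $\phi$. Over an extension $K'$ of degree at most $2$ it gives an element $y \notin K'$ with
\[ \sigma_1(y) = \sigma_2(y) = \Tr(y^{2^k + 1}) = 0 , \]
provided that $k$ is odd and $n \equiv 0, 5, 7 \pmod 8$, or that $k$ is even and $n \equiv 0, 3 \pmod 4$. In the second case $\phi^k$ preserves the Lagrangian $W_0$ of Proposition~\ref{prop.parity}, and its dimension $m$ is odd.

\end{document}
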